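\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
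\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Injectivity of specialization maps for noncommutative crepant resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N35, 16G20. Secondary 14A22, 17B37}
\keywords{Critical cohomology, specialization maps, noncommutative crepant resolutions}

\begin{document}

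\begin{abstract}
Suppose that a graded quiver with potential presents a noncommutative crepant resolution of a Gorenstein threefold, and that a maximal flavor torus has a single fixed point on the threefold. We prove that the specialization map from equivariant critical cohomology is injective in every dimension vector, without localization. This covers every finite subgroup of $SL(3,\C)$ acting reducibly on $\C^3$. In particular, it removes the localization from Cao's theorem on dihedral groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $Q$ be a quiver with potential $\sW$, and let $\sT$ be a \textit{flavor torus}, that is, a torus which rescales the arrows and preserves $\sW$. Let $\fX=[R/\sG]$ be the stack of representations of a given dimension vector, and put $\sw=\tr\sW$. Cao, Okounkov, Zhou and Zhou \cite[\S 7]{COZZ1} defined a \textit{specialization map}
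$$\mathsf{sp}\colon H^\sT(\fX,\sw)\to H^\sT(\fX).$$
When it is injective, critical cohomology becomes an ideal in a polynomial ring. Injectivity is also a hypothesis in their formula for quantum multiplication by divisors, and in their irreducibility criterion for shifted Yangian modules \cite{COZZ2}.

For tripled quivers with the canonical cubic potential and suitable tori, injectivity goes back to Schiffmann--Vasserot \cite{SV} and Davison \cite{Dav}. A localized version for symmetrizable Kac--Moody algebras is \cite[Lem.~A.4]{COZZ2}. The work closest to ours is the following theorem of Cao.

\begin{Theorem}(\cite[Thms.~3.7, 4.6, 4.7, Prop.~4.9]{Cao})\label{thm cao}
The map $\mathsf{sp}$ is injective for the generalized conifolds $xy=z^mw^n$ with their two-dimensional flavor torus. For dihedral subgroups of $SO(3,\C)$, it is injective after localization. For the tetrahedral, octahedral and icosahedral subgroups, it is not injective in general, even after localization.
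\end{Theorem}

Cao's injectivity proofs use a subquiver with finitely many nilpotent orbits. For generalized conifolds, the localization is then removed by a purity theorem of Davison for deformed tripled quivers. Both steps depend on the explicit form of the quiver.

\subsection{Main results}

We replace these lists of quivers by a geometric condition. Call $(Q,\sW)$ \textit{crepant} if it is positively graded and its Jacobi algebra is a noncommutative crepant resolution $\End(\bigoplus_i M_i)$ of a Gorenstein threefold $X$ (Definition \ref{def crepant}). Then $X$ is a cone with vertex $0$. The quiver need not be symmetric, and $X$ need not be toric, a quotient singularity, or an isolated singularity. Put $\delta=(\operatorname{rk}M_i)_i$.

\begin{Theorem}(Theorem \ref{thm main})\label{thm intro}
Let $(Q,\sW)$ be crepant, and let $\sT$ be a maximal flavor torus such that $X^\sT=\{0\}$. Then
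$$\mathsf{sp}\colon H^\sT(\fX,\sw)\to H^\sT(\fX)$$
is injective for every dimension vector. Moreover, $H^\sT(\fX,\sw)$ lies in even degrees and is free over $H^*_\sT(\pt)$.

The torus need not be maximal if $X$ is not toric, or if $\delta=(1,\ldots,1)$.
\end{Theorem}

For McKay quivers this gives the following.

\begin{Corollary}(Corollary \ref{cor mckay})
Let $G<SL(3,\C)$ be finite, and let $\sT<SL(3,\C)$ be any torus which commutes with $G$ and fixes no nonzero vector. Then $\mathsf{sp}$ is injective for the McKay quiver of $G$. Such a torus exists exactly when $G$ acts reducibly on $\C^3$.
\end{Corollary}

Thus no localization is needed in the dihedral case of Theorem \ref{thm cao}. For generalized conifolds, a one-dimensional torus already suffices (Corollary \ref{cor conifold}).

The irreducibility criterion of \cite{COZZ2} asks for finiteness of torus fixed affine quotients and for injectivity of $\mathsf{sp}$. In the setting of Theorem \ref{thm intro}, the condition $X^\sT=\{0\}$ gives both. So Cao's irreducibility theorem extends to all symmetric quivers covered by Theorem \ref{thm intro} (Corollary \ref{cor irr}).

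The last part of Theorem \ref{thm cao} shows that the fixed point hypothesis cannot simply be omitted. We do not claim that it is necessary. Under this hypothesis, we leave one case open: $X$ is toric, some $\delta_i>1$, and $\sT$ acts on $X$ through a one-dimensional torus.

The proof has three steps. In \S\ref{sect crepant} we show that the quotient of $X$ by a generic one-parameter subgroup of $\sT$ is a Du Val surface, and deduce that $\sW$ has degree one for some integer grading. In \S\ref{sect loc} we prove localized injectivity by Harder--Narasimhan induction on a covering quiver. The main point is that near the self-stability condition there is at most one stable module. In \S\ref{sect parity} we prove that odd critical cohomology vanishes, which removes the localization.

The use of self-stability comes from the theory of attractor invariants, see \cite{MP,BDLP}. The lattice argument of \S\ref{sect finite} is modelled on Langton's elementary modifications \cite{Lan}. The graded Euler form of \S\ref{sect unique} is used in the way Seidel and Solomon use $q$-intersection numbers \cite{SS}. The local comparison with $\C^3$ in \S\ref{sect points} is in the spirit of \cite{DK}.

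\section{Generalities on critical cohomology}

\subsection{Milnor fibers}

Cohomology has rational coefficients. We call a graded vector space \textit{even} if it vanishes in odd degrees. In this section $Q$ is any quiver, and $\sW$ is homogeneous for a grading $\deg\colon Q_1\to\bZ_{>0}$. We write $R=R(\bv)$ and $\sG=\prod_i\GL(\bv_i)$.

For a smooth $H$-variety $U$ with an invariant function $\sw$, put
$$\cH_H(U):=H^*_H\big(U,\sw^{-1}(1)\big),\qquad \rho\colon\cH_H(U)\to H^*_H(U).$$
Every $U$ below has a $\C^*$-action scaling $\sw$ nontrivially. Hence $\sw^{-1}(1)$ is transverse to every smooth $\C^*$-stable subvariety, and such subvarieties give Gysin sequences for $\cH$ compatible with $\rho$. Also, $\sw^{-1}(1)$ is a deformation retract of $\{\operatorname{Re}\sw>0\}$. Since $\varphi_\sw$ is the restriction of $R\Gamma_{\{\operatorname{Re}\sw\leqslant0\}}$ to $\sw^{-1}(0)$, we obtain a map
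\begin{equation}\label{equ compare}
\cH_H(U)\to H^*_H(U,\varphi_\sw\Q),
\end{equation}
compatible with pullbacks. We work with $\rho$, and return to $\mathsf{sp}$ in \S\ref{sect proof}.

For $\theta\in\mathbb R^{Q_0}$, let $R^{ss}\subset R$ be the semistable locus for the slope $\theta/\dim$. When $\theta(\bv)=0$, semistability means that $\theta(N)\leqslant0$ for all subrepresentations $N$. For fixed $\bv$ we may replace $\theta$ by a rational vector, so GIT applies \cite{King}.

We use the framed moduli spaces $\cM_r$ of \cite{ER}. They parametrize a semistable representation together with $r$ vectors at each vertex, not all contained in a proper subrepresentation of the same slope. The variety $\cM_r$ is smooth and projective over $R/\!\!/\sG$, and is a moduli space for the framed quiver in which all semistable points are stable. It is open in a vector bundle over $[R^{ss}/\sG]$, and the codimension of its complement tends to infinity with $r$.

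\begin{Lemma}\label{lem compare}
The map \eqref{equ compare} is an isomorphism for $(U,H)=(R,\sG\times\sT)$ and for $(U,H)=(R^{ss},\sG)$.
\end{Lemma}
\begin{proof}
Suppose that $U$ is $\C^*$-equivariantly projective over an affine cone from which $\sw$ is pulled back, and that $H$ is trivial. By proper base change and contraction to the vertex, both sides of \eqref{equ compare} compute the stalk at the vertex of $\varphi_\sw$ applied to the direct image of $\Q_U$. Taking $U=R$ and applying the Borel spectral sequence gives the first case. Taking $U=\cM_r$ and letting $r\to\infty$ gives the second.
\end{proof}

In particular, $\cH_{\sG\times\sT}(R)$ equals $H^\sT(\fX,\sw)$ up to an even shift, and $\cH_\sG(R^{ss})=0$ if $\sw$ has no semistable critical point. By Thom--Sebastiani, $\cH$ and $\rho$ take products of such spaces to tensor products.

\subsection{Harder--Narasimhan stratifications}

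For a Harder--Narasimhan type $\tau=(\bv^1,\ldots,\bv^k)$ of $\bv$, put $R_\tau=\prod_jR(\bv^j)$ and $R^{ss}_\tau=\prod_jR(\bv^j)^{ss}$. Let $\sL_\tau\subset\sG$ be the corresponding Levi subgroup. The next lemma is the argument of Atiyah--Bott and Kirwan \cite{AB,Kir}; compare \cite[Thm.~B]{DM}.

\begin{Lemma}\label{lem HN}
The restriction $\cH_\sG(R)\to\cH_\sG(R^{ss})$ is surjective, and the restriction
$$\cH_\sG(R)\to\bigoplus_\tau\cH_{\sL_\tau}(R^{ss}_\tau)$$
is injective. Moreover, $\cH_\sG(R)$ has a filtration whose quotients are even shifts of the spaces $\cH_{\sL_\tau}(R^{ss}_\tau)$.
\end{Lemma}
\begin{proof}
The stratum $S_\tau$ is parabolically induced from a vector bundle over $R^{ss}_\tau$, on which $\sw$ is pulled back from the base. So $\cH_\sG(S_\tau)=\cH_{\sL_\tau}(R^{ss}_\tau)$. A central $\C^*\subset\sL_\tau$ acts trivially on $R^{ss}_\tau$ and with nonzero weights on the normal bundle of $S_\tau$. The Euler class of this bundle therefore has invertible leading coefficient in the parameter of $\C^*$, and acts injectively. Hence, when the strata are added one at a time, every Gysin sequence breaks into short exact sequences. All three claims follow.
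\end{proof}

\section{Noncommutative crepant resolutions}\label{sect crepant}

\subsection{Description by quiver with potential}

Paths are composed from right to left. Let $J\subset\C Q$ be the ideal generated by the arrows, $I=(\partial_a\sW)_a$ the Jacobian ideal, and $A=\C Q/I$.

\begin{Definition}\label{def crepant}
Let $Q$ be finite and connected. Let $\sW$ be a combination of cycles of length at least three, homogeneous of degree $d$ for a grading $\deg\colon Q_1\to\bZ_{>0}$. We call $(Q,\sW)$ \textit{crepant} if
\begin{itemize}
\item the center $Z$ of $A$ is a finitely generated normal Gorenstein domain of dimension three;
\item $A\cong\End_Z(M)$ for a finitely generated reflexive $Z$-module $M$, and $A$ is Cohen--Macaulay over $Z$ and of finite global dimension.
\end{itemize}
Put $X=\Spec Z$, $M_i=e_iM$ and $\delta_i=\operatorname{rk}M_i$.
\end{Definition}

From now on $(Q,\sW)$ is crepant. We recall three standard facts.

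\smallskip
\noindent\textit{Ext groups.} The algebra $A$ is $3$-Calabi--Yau, and the standard four-term complex of $(Q,\sW)$ is a bimodule resolution of $A$ \cite[\S5.3, \S7.2]{Gin}. So for a finite-dimensional module $E$ and any module $F$, the groups $\Ext^*(E,F)$ are computed by a complex
\begin{equation}\label{equ C}
C(E,F)\colon\ \bigoplus_i\Hom(E_i,F_i)\to\bigoplus_a\Hom(E_{t(a)},F_{h(a)})\to\bigoplus_a\Hom(E_{h(a)},F_{t(a)})\to\bigoplus_i\Hom(E_i,F_i).
\end{equation}
If the $F_i$ are finite-dimensional, then $\Ext^k(E,F)$ is dual to $\Ext^{3-k}(F,E)$. The Euler characteristic $\chi$ of \eqref{equ C} is a skew-symmetric form in the dimension vectors. A finite-dimensional module has a finite support in $X$, and modules with disjoint supports have no Ext groups between them. A stable module is supported at one point. The vertex simples $S_i$ are supported at $0$.

\smallskip
\noindent\textit{Local models.} For $E=F$, the middle map of \eqref{equ C} is the Hessian of $\sw$. Let $P$ be a polystable module. By the equivariant Morse lemma, on a Luna slice at $P$ we have
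\begin{equation}\label{equ slice}
\sw=g\boxplus(\text{a nondegenerate quadratic form}),
\end{equation}
where $g$ is an $\Aut(P)$-invariant holomorphic germ on $\Ext^1(P,P)$ of order at least three. This splitting can also be made equivariant for a $\C^*$-action which fixes $P$, commutes with $\Aut(P)$ and scales $\sw$.

\smallskip
\noindent\textit{Crepant resolutions.} Near $0\in X$, the module $M$ has a finite resolution by sums of the modules $Ae_i$, whose generic dimension vectors are $\delta_i\delta$. Hence $\delta$ is primitive. For generic $\theta$ with $\theta(\delta)=0$, let $Y$ be the fine moduli space of stable $A$-modules of dimension $\delta$. Let $\cF=\bigoplus_i\cF_i$ be the universal family, with fibers $F_y$. By \cite[Thm.~6.3.1, Rmk.~6.6.1]{VdB}, the map $f\colon Y\to X$ is a projective crepant resolution, and
$$\Phi=R\Gamma(\cF\otimes-)\colon D^b(Y)\to D^b(A)$$
is a $Z$-linear equivalence with $\Phi(\cO_y)=F_y$ and $\Phi(\cF^\vee)=A$. In particular, $A=\End_Y(\cF)$ and $\Ext^{>0}_Y(\cF,\cF)=0$. The variety $Y$ has a nowhere vanishing $3$-form $\Omega$, unique up to a scalar. Taking $f(y)\neq0$ shows that $\chi(\delta,-)=0$.

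\subsection{Torus actions}

Let $\Aut(Q,\sW)$ be the linear algebraic group of graded automorphisms of $\C Q$ fixing the vertices and the potential. Every torus in it rescales the arrows after a change of generators. Such a change acts on $R$ by a $\sG$-equivariant automorphism, so we make it freely. The \textit{gauge rescalings} $a\mapsto c_{h(a)}c_{t(a)}^{-1}a$ form a central torus.

Adding gauge rescalings to $\sT$, or adding a factor which acts trivially, only tensors $\rho$ with a polynomial ring. So we assume that $\sT$ is a subtorus of $(\C^*)^{Q_1}$ containing the gauge rescalings. It is \textit{maximal} if it is a maximal torus of $\Aut(Q,\sW)$. We identify cocharacters with gradings $Q_1\to\bZ$.

Let $\bT$ be the torus generated by $\deg$ and a maximal flavor torus containing $\sT$. It acts on $X$, $Y$ and $\cF$.

\begin{Lemma}\label{lem torus}
\begin{enumerate}
\item The form $\Omega$ has the same $\bT$-weight as $\sW$.
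\item An element of $\bT$ acting trivially on $X$ is a gauge rescaling.
\item A cocharacter which preserves $\sW$ and acts nontrivially on $X$ has weights of both signs on $Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Let $y\in f^{-1}(0)$ be a fixed point. Then $\Lambda^3T_yY=\Lambda^3\Ext^1(F_y,F_y)=\Ext^3(F_y,F_y)$. This line has the weight of $\sW$, because equivariantly the last term of \eqref{equ C} is twisted by that weight.

(2) The element acts trivially on $Y$, so it acts on $\cF_i$ by a unit of $\End(\cF_i)=e_iAe_i$. This unit has degree zero, and is therefore a scalar.

(3) Otherwise, after a change of sign, every point of $Y$ has a limit as $t\to0$. At the fixed component whose attracting set is open, all tangent weights are nonnegative. Their sum is zero by (1), so the action is trivial.
\end{proof}

\begin{Lemma}\label{lem maximal}
Let $\bD$ be a torus acting faithfully on $X$ and containing the image of $\bT$. Then $\bD$ equals this image.
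\end{Lemma}
\begin{proof}
Let $\eta\in\Lie\bD$. Since $X$ has canonical singularities, the $2$-form $\iota_\eta\Omega$ extends to $Y$ \cite[Thm.~1.4]{GKKP}. So $\eta$ lifts to a vector field on $Y$. As $\Ext^1(\cF_i,\cF_i)=0$, it lifts further to a first-order differential operator on each $\cF_i$. The commutator with these operators is a derivation of $A$ which kills the $e_i$ and extends $\eta$. Take its $\bT$-invariant component, and lift this to a $\bT$-invariant derivation $\xi$ of $\C Q$. Then $\xi(I)\subset I$. By the chain rule, the cyclic derivatives of $\sW':=\xi\sW$ lie in $I$.

Fix a vertex $i$. Every potential $U$ satisfies
\begin{equation}\label{equ syzygy}
\sum_{h(b)=i}b\,\partial_bU=\sum_{t(a)=i}(\partial_aU)\,a.
\end{equation}
For $h(b)=i$, write $\partial_b\sW'\equiv\sum_{h(b')=i}x_{bb'}\partial_{b'}\sW$ modulo $IJ$. By \eqref{equ syzygy}, the tuple $(\sum_bb\,x_{bb'})_{b'}$ is a relation among the $\partial_{b'}\sW$ in the $A$-module $I/IJ$. The standard resolution of $S_i$ shows that all such relations are multiples of $(b')_{b'}$. By degree, the multiplier here is a scalar $c_i$. So for $U=\sW'-c_i\sW$, the element \eqref{equ syzygy} lies in $I^2+JIJ$. Removing the first or the last arrow gives $\partial_aU\in JI+IJ$ for every arrow $a$ incident to $i$. The resolution is minimal, so $\partial_a\sW\notin JI+IJ$. As $Q$ is connected, $c_i=c$ is independent of $i$.

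Euler's formula $d\cdot U=\sum_a\deg(a)\,a\,\partial_aU$ now gives $\sW'-c\sW=\xi'\sW$, for a $\bT$-invariant derivation $\xi'$ with $\xi'(J)\subset J^2$. Thus $\xi-\xi'-(c/d)\deg$ lies in $\Lie\Aut(Q,\sW)$ and centralizes a maximal torus. Its semisimple part is tangent to that torus. Hence there is $\zeta\in\Lie\bT$ such that $\xi-\zeta$ is nilpotent on $J/J^2$, and so on each graded piece of $\C Q$. On $Z$ this derivation equals $\eta-\zeta$, which is semisimple. Therefore $\eta=\zeta$ on $X$.
\end{proof}

\subsection{A grading in which the potential has degree one}

Call a cocharacter $\lambda$ of $\sT$ \textit{admissible} if $\C^*_\lambda$ acts faithfully on $X$ and fixes only $0$. By Lemma \ref{lem torus}(2), a cocharacter fixing only $0$ becomes admissible after subtracting a gauge cocharacter and dividing by an integer. So admissible cocharacters exist when $X^\sT=\{0\}$.

For admissible $\lambda$, write $Z=\bigoplus_nZ_n$ for the weight decomposition. By Lemma \ref{lem torus}(3) the weights form a group, so every $Z_n$ is nonzero. Let $Z_0^+\subset Z_0$ be the ideal of the vertex.

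\begin{Proposition}\label{prop mu}
Let $\lambda$ be admissible. There is a cocharacter $\mu$ of $\bT$ such that $\mu(\sW)=1$ and $\mu$ has positive weights on $Z_0^+$.
\end{Proposition}
\begin{proof}
Let $\pi\colon X\to S=\Spec Z_0$ be the quotient map, and put $X^\circ=\pi^{-1}(S\setminus0)$. Then $S$ is a surface, and the fibers over $S\setminus0$ are single orbits with finite stabilizers. All orbits of $\C^*_\lambda\times\C^*_{\deg}$ in $X^\circ$ are two-dimensional. As $X$ is normal, it follows that $X^\circ$ is smooth.

An element of $\C^*_\lambda$ which fixes a divisor pointwise is trivial, because it preserves $\Omega$. So $\C^*_\lambda$ acts freely on $X^\circ$, and at the general point of every invariant divisor. Thus $X^\circ\to S\setminus0$ is a principal bundle. Contracting $\Omega$ with the generating vector field gives a nowhere vanishing $2$-form $\omega$ on $S\setminus0$.

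By Boutot's theorem \cite{Bou}, $S$ has rational singularities. It is therefore Du Val or smooth. Being a cone, it is of the form $\C^2/\Gamma$ with $\Gamma<SL(2,\C)$ finite, and a finite cover of $\bT$ acts linearly on $\C^2$, commuting with $\Gamma$. Line bundles on $\C^2\setminus0$ are trivial, so
$$X^\circ=\big((\C^2\setminus0)\times\C^*_z\big)/\Gamma,$$
where $\Gamma$ acts on $z$ by a character. If $\Gamma$ is nonabelian, let $\bD_0\subset\GL(2)$ be the scalars. If $\Gamma$ is abelian, diagonalize $\Gamma$ and the cover of $\bT$ together, and let $\bD_0$ be the diagonal torus. The image $\bD$ of $\bD_0\times\C^*$ in $\Aut(X^\circ)$ contains the image of $\bT$.

We claim that $\bD$ acts on $X$. The ring $Z$ consists of the functions on $X^\circ$ which satisfy $\nu_D\geqslant0$ for all prime divisors $D\subset\pi^{-1}(0)$. There is at least one such $D$, since otherwise $z^{|\Gamma|}$ would be a nonconstant unit of $Z$. Near the general point of $D$, the quotient by $\C^*_\lambda$ is a smooth surface birational to $S$. On this surface $\omega$ has no zero or pole, and the image of $D$ is a curve lying over $0\in S$. So $\nu_D|_{\C(S)}$ has discrepancy zero, and is given by an exceptional curve of the minimal resolution of $S$. It follows that $\Gamma\neq1$ and that $\nu_D|_{\C(S)}$ is $\bD$-invariant. If $h$ has $\lambda$-weight $n$, then $h^{|\Gamma|}z^{-n|\Gamma|}\in\C(S)$, and $z^{|\Gamma|}$ is a $\bD$-eigenfunction. Hence $\nu_D(th)=\nu_D(h)$ for all $t\in\bD$, which proves the claim. By Lemma \ref{lem maximal}, $\bT$ maps onto $\bD$.

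If $\Gamma$ is nonabelian, it contains $-1$, and we give the coordinates of $\C^2$ the weights $(\frac12,\frac12)$. If $\Gamma$ is cyclic of order $n\geqslant2$, we give them the weights $(\frac1n,1-\frac1n)$. In both cases $Z_0^+$ has positive integer weights and $\omega$ has weight one. Choose the weight of $z$ so that one nonzero $\bD$-eigenvector in $Z_1$ has integer weight. Then all weights on $Z$ are integers.

Lift this grading to a rational cocharacter $\mu$ of $\bT$. By Lemma \ref{lem torus}(1), we have $\mu(\sW)=1$. By Lemma \ref{lem torus}(2), $\exp(2\pi\sqrt{-1}\mu)$ is a gauge rescaling. So $\mu$ becomes integral after subtracting a rational gauge cocharacter.
\end{proof}

\begin{Corollary}\label{cor pair}
Assume that $X^\sT=\{0\}$, and that $\sT$ is maximal, or $X$ is not toric, or $\delta=(1,\ldots,1)$. Then there are an admissible $\lambda$ and a grading $\mu\colon Q_1\to\bZ$ such that
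\begin{equation}\label{equ pair}
\mu(\sW)=1,\qquad \mu(c)>0\ \text{ for every oriented cycle $c$ with }\lambda(c)=0.
\end{equation}
\end{Corollary}
\begin{proof}
Take $\lambda$ and $\mu$ as in Proposition \ref{prop mu}. If $\delta=(1,\ldots,1)$, the arrows are nonzero maps of line bundles on $Y$. So a cycle of $\lambda$-weight zero is a nonzero element of $Z_0^+$, and \eqref{equ pair} holds.

Suppose that $\sT$ is maximal. Add to $\mu$ a generic cocharacter of $\sT$. Then $\deg-d\mu$ is a cocharacter of $\sT$ fixing only $0$, and we replace $\lambda$ by the corresponding admissible cocharacter. Now $\lambda(c)=0$ implies $\mu(c)=\deg(c)/d>0$.

If $X$ is not toric, then $\bT$ acts on $X$ through a torus of dimension at most two. Since $\sT$ acts nontrivially, it is maximal by Lemma \ref{lem torus}.
\end{proof}

We fix such $\lambda$ and $\mu$ throughout \S\ref{sect loc} and \S\ref{sect parity}.

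\section{Injectivity after localization}\label{sect loc}

\subsection{The covering quiver}

Let $\tQ$ be the quiver with vertices $Q_0\times\bZ$ and arrows
$$(a,n)\colon(t(a),n)\to(h(a),n+\lambda(a)).$$
The potential and the gradings $\deg,\mu$ lift to $\tQ$. By \eqref{equ pair}, $\mu$ is positive on all its oriented cycles. Modules over its Jacobi algebra $\tA$ are $\lambda$-graded $A$-modules, and \eqref{equ C} and \eqref{equ slice} apply to them. A finite-dimensional $\tA$-module has $\C^*_\lambda$-invariant support, so it is supported at $0$. We write $\sP_p$ for the projective module at a vertex $p$, and put $\widetilde\delta_{(i,n)}=\delta_i$.

Fix a nonzero dimension vector $\bv$ of $\tQ$ with finite support. Its \textit{self-stability condition} is the finitely supported functional
$$\theta_0:=-\chi(\bv,-).$$
We have $\theta_0(\bv)=0$ and $\theta_0(\widetilde\delta)=0$.

\begin{Lemma}\label{lem nonzero}
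The functional $\theta_0$ is nonzero.
\end{Lemma}
\begin{proof}
Choose $z_k\in Z_{n_k}$, with all $n_k\neq0$, whose only common zero is $0$. The Koszul complex of the $z_k$ on $\sP_p$ has finite-dimensional cohomology. Let $\bu_p$ be its class. The numbers $\chi(\bu_{(i,n)},\bv)$ are the coefficients of the Laurent polynomial
$$\prod_k(1-q^{-n_k})\cdot\sum_n\bv_{(i,n)}q^n,$$
which is nonzero for some $i$.
\end{proof}

\subsection{Finiteness of stable modules}\label{sect finite}

Put $\widetilde\cF_{(i,n)}=\cF_i$, with the $\C^*_\lambda$-linearization twisted so that all arrows of $\tQ$ are equivariant. The fibers $\widetilde F_y$ are $\tA$-modules of dimension vector $\widetilde\delta$. The fiber $\pi^{-1}(0)$ has positive dimension, so we may fix $y\in Y$ with
$$x:=f(y)\in\pi^{-1}(0)\setminus\{0\}.$$

\begin{Lemma}\label{lem unstable}
There is a submodule $N\subset\widetilde F_y$ with $\theta_0(N)>0$.
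\end{Lemma}
\begin{proof}
Suppose not. Consider an auxiliary quiver on the support of $\theta_0$, whose arrows are finitely many elements of $\tA$ spanning all the maps induced between the corresponding components of $\widetilde F_y$. These components form a $\theta_0$-semistable representation of it. Semistability is detected by semi-invariants \cite{King}, and these are spanned by determinants \cite{SvdB}. Hence there is a map $\phi\colon\sP^1\to\sP^0$ between finite sums of the $\sP_p$ such that
$$[\sP^0]-[\sP^1]=m\theta_0\ \text{ with } m>0,\qquad \Hom(\phi,\widetilde F_y)\text{ is bijective}.$$

The determinant $\sigma$ of $\Hom(\phi,\widetilde\cF)$ is an invariant section of $\cL^{-m}$, where $\cL=\bigotimes_p(\det\widetilde\cF_p)^{\theta_{0,p}}$. Let $E$ be any $\tA$-module of dimension $\bv$. The complex $C(E,\widetilde\cF)$ has determinant $\cL^{-1}$ and is exact outside $f^{-1}(0)$. So $\cL$ is equivariantly trivial there, and $\sigma$ becomes an invariant function on $Y\setminus f^{-1}(0)$. By normality of $X$, this function is an element of $Z_0$. It does not vanish at $x$. Since $\pi(x)=0$, it is invertible on a neighborhood $U$ of $0$.

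As $A=f_*\mathcal End(\cF)$, it follows that $\phi$, viewed as a map of $Z$-modules, is an isomorphism over $U\setminus0$. Its source and target are reflexive, so it is an isomorphism over $U$. Therefore $\Hom(\phi,S_p)$ is bijective for every $p$. This gives $\theta_0=0$, contrary to Lemma \ref{lem nonzero}.
\end{proof}

Call $\theta$ \textit{generic for} $\bv$ if, among the integer vectors supported on the support of $\bv$, it vanishes exactly on those in $\Q\bv$.

\begin{Proposition}\label{prop finite}
There is a $\theta$, generic for $\bv$, such that only finitely many $\theta$-stable $\tA$-modules have dimension vector in $\Q\bv$, up to isomorphism.
\end{Proposition}
\begin{proof}
Let $\cO=\C[\![u]\!]$ and $\bK=\Frac\cO$. Choose an arc $\gamma\colon\Spec\cO\to Y$ through $y$ whose generic point maps to the generic point of $Y$. Put $L^0=\gamma^*\widetilde\cF$ and $V=L^0\otimes_\cO\bK$. By a \textit{lattice} we mean an $\tA\otimes\cO$-submodule $L\subset V$ such that each $L_p$ is an $\cO$-lattice in $V_p$. Let $[L]$ be the vector of relative indices $[L_p:L_p^0]\in\bZ$.

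The elements of $\tA$ from $p$ to $p'$ span $\Hom_\bK(V_p,V_{p'})$ over $\bK$. Indeed, $A$ is generically a matrix algebra, and weights can be adjusted because every $Z_n$ is nonzero. So for each finite set $\Sigma$ of vertices there is an $m$ such that the $\cO$-span of these elements contains $u^m\Hom_\cO(L^0_p,L^0_{p'})$ for all $p,p'\in\Sigma$. After multiplication by a power of $u$, every lattice therefore satisfies
$$u^mL^0_p\subset L_p\subset u^{-m}L_p^0\qquad(p\in\Sigma).$$
Thus the vectors $[L]|_\Sigma$ take finitely many values modulo $\widetilde\delta$.

Take $\Sigma$ to contain the support of $\theta_0$ and to contain the support of $\bv$ strictly. Choose $\theta$ supported on $\Sigma$, generic for $\bv$, with $\theta(\widetilde\delta)=0$, and close to $\theta_0$. Let $L$ maximize $\theta([L])$. If $\theta$ is close enough to $\theta_0$, then $L$ also maximizes $\theta_0([L])$. The preimage in $u^{-1}L^0$ of the submodule in Lemma \ref{lem unstable} is a lattice on which $\theta_0$ is positive. Hence
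$$\theta_0([L])>0.$$
By the same construction and the maximality of $L$, every submodule $N$ of $\overline L=L/uL$ has $\theta(N)\leqslant0$. Note also that $\theta(\overline L)=0$.

Let $E$ be stable of dimension $c\bv$, with $c\in\Q_{>0}$. The complex $C(E,L^0)$ is exact by Nakayama's lemma, since $x\neq0$. So $C(E,L)$ is a complex of free $\cO$-modules whose cohomology groups have finite lengths $\ell^k$, and $\ell^0=0$. Comparing it with $C(E,L^0)$ gives
$$\ell^1-\ell^2+\ell^3=-\chi(c\bv,[L])=c\,\theta_0([L])>0.$$
If $\ell^1>0$, then $\Hom(E,\overline L)\neq0$. If $\ell^3>0$, then $\Ext^3(E,\overline L)\neq0$, so $\Hom(\overline L,E)\neq0$.

Let $E_1,\ldots,E_k$ be pairwise nonisomorphic such stable modules with nonzero maps to $\overline L$. The kernel of $\bigoplus_jE_j\to\overline L$ has $\theta\geqslant0$. It is therefore a sum of some of the $E_j$, and so is zero. Hence $k\leqslant\sum_{p\in\Sigma}\widetilde\delta_p$. Dually, nonzero maps $\overline L\to E_j$ combine to a surjection, which gives the same bound.
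\end{proof}

\subsection{Uniqueness of the stable module}\label{sect unique}

Fix $\theta$ as in Proposition \ref{prop finite}.

\begin{Proposition}\label{prop unique}
There is at most one $\theta$-stable $\tA$-module $E$ with dimension vector in $\Q\bv$. If it exists, then its dimension vector is primitive and $\Ext^1(E,E)=0$.
\end{Proposition}
\begin{proof}
There are finitely many such stable modules, so $\C^*_\mu$ fixes their isomorphism classes, and each of them admits a $\mu$-grading. Let $P$ be a sum of distinct ones. The germ $g$ in \eqref{equ slice} has $\mu$-weight one. There are only finitely many polystable modules of the same dimension vector as $P$. By Luna's slice theorem, every $\Aut(P)$-invariant function is therefore constant on $\Crit(g)$ near the origin.

\smallskip
\noindent\textit{Step 1: $\Ext^1(E,E)=0$.} For $P=E$, the germ $g$ has an isolated critical point. Choose coordinates $z_k$ of weights $m_k\in\bZ$. The $z_k$-axis is not critical, so $g$ contains a monomial $z_k^nz_l$ with $n\geqslant2$. Then $m_l=1-nm_k$, which gives
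$$|m_l-\tfrac13|\geqslant2\,|m_k-\tfrac13|>0.$$
This is impossible when $|m_k-\frac13|$ is maximal. So there are no coordinates.

\smallskip
\noindent\textit{Step 2: $\Ext^1(E,E')=0$ for $E\not\cong E'$.} There are no nonzero maps between $E$ and $E'$, and $\chi(E,E')=0$. So $\Ext^1(E,E')$ and $\Ext^1(E',E)$ have the same dimension $r$. Suppose that $r>0$. Choose coordinates $x_k$ and $y_l$ on these spaces, of weights $a_k$ and $b_l$. For $P=E\oplus E'$, each monomial of $g$ has the same degree in $x$ and in $y$, and this degree is at least two. All products $x_ky_l$ vanish on $\Crit(g)$.

Put $c_{kl}=a_k+b_l$, and choose $(k,l)$ with $|c_{kl}-\frac12|$ maximal. The $(x_k,y_l)$-plane is not critical. So $g$ contains a monomial $(x_ky_l)^nx_{k'}y_{l'}$ with $n\geqslant1$, where $k'=k$ or $l'=l$. We have $c_{k'l'}=1-nc_{kl}$, and maximality forces $c_{k'l'}=1-c_{kl}$. Thus these two numbers are the largest and the smallest of all the $c$'s, in some order, and the largest is at least one.

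By symmetry assume that $l'=l$. Then $b_l$ is both the largest and the smallest of the $b$'s, so all the $b$'s are equal. After renumbering, $x_1y_j$ has weight at least one for every $j$. As $g$ has weight one, it vanishes identically on the subspace $x_2=\cdots=x_r=0$. On this subspace, and for $x_1\neq0$, the critical equations reduce to
$$x_1\,\partial g/\partial x_k=0\qquad(2\leqslant k\leqslant r).$$
These are $r-1$ equations without constant term in the $r$ variables $x_1y_j$. They have nonzero solutions arbitrarily near the origin, a contradiction.

\smallskip
\noindent\textit{Step 3.} For $\mu$-graded modules, let $\chi_s\in\bZ[s^{\pm1}]$ be the graded Euler characteristic of \eqref{equ C}. It is sesquilinear over $\bZ[s^{\pm1}]$ in the graded dimension vectors $[E]$. By Steps 1 and 2,
$$\chi_s(E,E)=1-s,\qquad \chi_s(E,E')=0\ \text{ for }E\not\cong E'.$$
If a prime $\ell$ divides $\dim E$, then $[E]\equiv0$ modulo $(\ell,s-1)$. This would give $1-s\in(\ell,(s-1)^2)$, which is false. So all the stable modules have the same primitive dimension vector. If $E\not\cong E'$, then $[E]-[E']$ is divisible by $s-1$. Its pairing with itself is $2(1-s)$, which is not divisible by $(s-1)^2$. This is a contradiction.
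\end{proof}

Applying the proposition to the dimension vector of a vertex simple shows that $\tQ$ has no loops. In other words,
\begin{equation}\label{equ loops}
\text{every loop of $Q$ has nonzero $\lambda$-weight}.
\end{equation}

\subsection{Injectivity on the covering quiver}

\begin{Theorem}\label{thm cover}
For every dimension vector $\bv$ of $\tQ$, the map $\rho\colon\cH_\sG(R)\to H^*_\sG(R)$ is injective. In particular, $\cH_\sG(R)$ is even.
\end{Theorem}
\begin{proof}
We use induction on the total dimension. Let $\alpha\in\ker\rho$. By induction and Thom--Sebastiani, $\alpha$ restricts to zero in $\cH_{\sL_\tau}(R_\tau)$ for every decomposition $\tau$ of $\bv$ into at least two parts. Take $\theta$ as in Proposition \ref{prop finite}. By Lemma \ref{lem HN}, it suffices to show that $\alpha|_{R^{ss}}=0$.

If there is no semistable $\tA$-module of dimension $\bv$, this follows from Lemma \ref{lem compare}. Otherwise, Proposition \ref{prop unique} shows that the only one is $P=E^{\oplus c}$, where $\bv=c\bv^0$ and $\bv^0$ is primitive.

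\smallskip
\noindent\textit{Case $c=1$.} The variety $\cM=R^{ss}/\sG$ is smooth, and $\cH_\sG(R^{ss})=\cH(\cM)\otimes H^*(B\C^*)$. We show that $\cH(\cM)\to H^*(\cM)$ is injective.

The coordinate ring of $R/\!\!/\sG$ is generated by traces of cycles, so $\C^*_\mu$ contracts $R/\!\!/\sG$ to a point. Hence $\cM$ has a Bia\l{}ynicki-Birula decomposition into affine space bundles $\cM_B\to B$ over projective fixed components $B$. In ordinary cohomology, the Gysin maps of this decomposition are injective.

Since $\sw$ has weight one, its restriction to the fiber over $b\in B$ is a linear form in the coordinates of weight one. This form vanishes exactly when $b$ is a critical point of $\sw$ on $\cM$. So $\cM_B\cap\sw^{-1}(1)$ is an affine space bundle over $B\setminus\Crit(\sw)$, and
$$\cH(\cM_B)=H^*\big(B,B\setminus\Crit(\sw)\big).$$
This vanishes unless $B$ contains the unique critical point $E$. For that component it injects into $H^*(B)$, because $B$ is compact. Let $U$ be an open union of strata in which this $\cM_B$ is closed. Up to shifts, the Gysin sequences give
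$$\cH(\cM)\cong\cH(U)\cong\cH(\cM_B)\hookrightarrow H^*(\cM_B)\hookrightarrow H^*(U).$$
The composite factors through $H^*(\cM)$, as required.

\smallskip
\noindent\textit{Case $c\geqslant2$.} The critical locus in $R^{ss}$ is the orbit of $P$, with stabilizer $\GL(c)$. Let $\sK\subset\GL(c)$ be the diagonal torus, and let $\varphi_P$ be the stalk of $\varphi_\sw\Q$ at $P$. Then
$$\cH_\sG(R^{ss})=H^*_{\GL(c)}(\varphi_P)\hookrightarrow H^*_\sK(\varphi_P).$$
Since $\Ext^1(P,P)=0$, the cohomology of $\varphi_P$ is one-dimensional by \eqref{equ slice}. So the last module is free over $H^*_\sK(\pt)$. Apply the localization theorem to a small ball around $P$ and its Milnor fiber. It shows that this module injects into the corresponding stalk cohomology for $R^\sK=R(\bv^0)^c$. But $\alpha$ restricts to zero on $R(\bv^0)^c$. Hence $\alpha|_{R^{ss}}=0$.
\end{proof}

\begin{Corollary}\label{cor loc}
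Let $t$ be the equivariant parameter of $\C^*_\lambda$. For every dimension vector of $Q$, the kernel of
$$\rho\colon\cH_{\sG\times\C^*_\lambda}(R)\to H^*_{\sG\times\C^*_\lambda}(R)$$
is killed by a power of $t$.
\end{Corollary}
\begin{proof}
We may replace $\sG$ by a maximal torus $\sK$. The kernel is then a coherent sheaf on $\Lie\sK\times\C$, and we show that it vanishes at each point $\xi=(\zeta,t_0)$ with $t_0\neq0$. By the localization theorem, at $\xi$ we may replace $R$ by the fixed subspace $R^\xi$.

Group the eigenvalues of $\zeta$ into cosets of $\bZ t_0$. This identifies $R^\xi$ with a product of representation spaces of $\tQ$, on which $\C^*_\lambda$ acts through $\sK$. So the map $\rho$ for $R^\xi$ is obtained from the maps of Theorem \ref{thm cover} by tensor product and flat base change. It is therefore injective.
\end{proof}

\section{Parity and integral injectivity}\label{sect parity}

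We return to $Q$. In \S\ref{sect lines} and \S\ref{sect points}, $\theta\in\mathbb R^{Q_0}$ is chosen so that its kernel in $\Q^{Q_0}$ is $\Q\bv$.

\subsection{Dimension vectors not proportional to $\delta$}\label{sect lines}

The singular locus of $X$ has dimension at most one. Since $\C^*_\lambda$ fixes only $0$, each of its irreducible curves $\ell$ consists of $0$ and one $\C^*_\lambda$-orbit.

\begin{Lemma}\label{lem line}
Let $E,E'$ be nonzero finite-dimensional modules supported at points $x,x'\neq0$. Suppose that their dimension vectors are proportional to each other but not to $\delta$. Then $x$ and $x'$ lie on the same irreducible curve of the singular locus.
\end{Lemma}
\begin{proof}
The map $f$ is an isomorphism over the smooth locus, so a module supported there has dimension vector in $\bZ\delta$. Hence $x\in\ell$ and $x'\in\ell'$ for singular curves $\ell,\ell'$. Suppose that $\ell\neq\ell'$.

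The complexes $\cE=\Phi^{-1}E$ and $\cE'=\Phi^{-1}E'$ are supported on fibers of dimension at most one. Let $\beta,\beta'$ be their $1$-cycles. For a finitely generated projective $A$-module $\sP$, the number $\dim\Hom(\sP,E)$ does not change when the arrows are scaled to zero, so it is linear in $\dim E$. Therefore, for each line bundle $\cL$ on $Y$, the degree
$$\cL\cdot\beta=\chi(\cL\otimes\cE)-\chi(\cE)$$
is linear in $\dim E$. Thus $\beta$ and $\beta'$ are numerically proportional.

Consider the two-dimensional local ring of $X$ at the generic point of $\ell$. The intersection matrix of the exceptional curves over it is negative definite. So there is a $\Q$-divisor $D$, supported on $f^{-1}(\ell)$, which has the same degree as $\cL$ on each of these curves. As $\ell\setminus0$ is a single orbit, the same holds for the curves in $f^{-1}(x)$. Now $D\cdot\beta'=0$, and so $\cL\cdot\beta=D\cdot\beta=0$. By Riemann--Roch,
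$$\dim E_i=\chi(\cF_i\otimes\cE)=\delta_i\,\chi(\cE),$$
which is a contradiction.
\end{proof}

\begin{Proposition}\label{prop lines}
If $\bv\notin\Q\delta$, then $\cH_\sG(R^{ss})$ is even.
\end{Proposition}
\begin{proof}
The stable factors of a semistable module have dimension vectors in $\Q\bv$. By Lemma \ref{lem line}, all semistable $A$-modules of dimension $\bv$ are supported in one set $\ell$, which is either $\{0\}$ or a singular curve. After replacing $\lambda$ by $-\lambda$ if necessary, all elements of $Z$ of negative weight vanish on $\ell$.

A cycle of negative weight satisfies a monic equation over $Z$ whose other coefficients have negative weight. So it acts nilpotently on these modules, and has trace zero. Their images in $R/\!\!/\sG$ therefore have limits under $\C^*_\lambda$ as $t\to0$. By properness, so do all critical points of $\sw$ on the framed space $\cM_r$.

Hence $\Crit(\sw)\subset\cM_r$ has a filtration by closed subsets whose differences are its intersections with the attracting sets $j\colon\cM_B\to\cM_r$ of the fixed components $B$. Hyperbolic localization commutes with vanishing cycles (\cite{Bra,Ric}; see also \cite{Des}), so
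$$H^*(\cM_B,j^!\varphi_\sw\Q)\cong H^{*-2\operatorname{codim}\cM_B}(B,\varphi_{\sw|_B}\Q).$$
Each $B$ is a framed moduli space for $\tQ$. The representation space of the framed quiver is a vector bundle over that of $\tQ$, with the function pulled back. By Theorem \ref{thm cover} and the surjectivity in Lemma \ref{lem HN}, the right side is even. Therefore $H^*(\cM_r,\varphi_\sw\Q)$ is even. Letting $r\to\infty$ finishes the proof.
\end{proof}

\subsection{Multiples of $\delta$}\label{sect points}

Now let $\bv=n\delta$, and let $Y$ be the resolution defined by $\theta$.

\begin{Lemma}\label{lem points}
The functor $\Phi$ identifies the stack of sheaves of length $n$ on $Y$ with the stack of semistable $A$-modules of dimension $n\delta$.
\end{Lemma}
\begin{proof}
Suppose that $E$ is stable, has dimension vector in $\bZ\delta$, and is not one of the $F_y$. Then $\Ext^k(E,F_y)=0$ for $k=0,3$ and all $y$. So $C(E,\cF)$ is equivalent to a two-term complex of vector bundles of equal rank. Its determinant line bundle is trivial, because $\chi(\delta,-)=0$. The determinant of its differential is thus an element of $Z$. It can vanish only at the point supporting $E$, so it vanishes nowhere. Hence $\Ext^*(E,F_y)=0$ for all $y$, which forces $E=0$.

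The semistable modules are therefore exactly the iterated extensions of the $F_y=\Phi(\cO_y)$. The identification holds in families, since a complex whose derived fibers are sheaves is a flat family of sheaves.
\end{proof}

\begin{Proposition}\label{prop points}
If $\bv=n\delta$, then $\cH_\sG(R^{ss})$ is even.
\end{Proposition}
\begin{proof}
Put $\fX_n=[R(n\delta)^{ss}/\sG]$. Let $\mathcal B_n$ be its BPS sheaf, the first perverse cohomology of the direct image of $\varphi_\sw\Q[\dim\fX_n]$ on the coarse moduli space. The integrality theorem \cite[Thm.~A]{DM} gives an isomorphism of graded vector spaces
\begin{equation}\label{equ DM}
\bigoplus_{n\geqslant0}H^*(\fX_n,\varphi_\sw\Q)[\dim\fX_n]\cong\operatorname{Sym}\Big(\bigoplus_{n\geqslant1}H^*(\mathcal B_n)\otimes H^*(B\C^*)[-1]\Big).
\end{equation}

We first determine $\mathcal B_n$ locally. Let $P=\bigoplus_kF_{y_k}^{\oplus n_k}$ with the $y_k$ distinct, and put $H=\Aut(P)=\prod_k\GL(n_k)$. The space $\Ext^1(P,P)$ consists of triples of $n_k\times n_k$ matrices $(a_k,b_k,c_k)$. It carries the germ $g$ of \eqref{equ slice}, and also the cubic
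$$g_0=\sum_k\tr\big(a_k[b_k,c_k]\big).$$
By Lemma \ref{lem points}, both $\Crit(g)$ and $\Crit(g_0)$ are $H$-equivariant miniversal deformation spaces of $P$. They are therefore equivariantly isomorphic. So after an equivariant change of coordinates, $g$ and $g_0$ have the same Jacobian ideal $\mathfrak j$.

We now use the homotopy method of Moser and Mather. Let $\mathfrak m$ be the maximal ideal. The ideal $\mathfrak j$ is homogeneous, so Euler's formula, applied to each homogeneous part, gives $g-g_0\in\mathfrak m\mathfrak j$. Put $g_s=g_0+s(g-g_0)$. By Nakayama's lemma, $g_s$ has Jacobian ideal $\mathfrak j$ for all $s$ in a Zariski open subset of $\C$ containing $0$ and $1$. Locally on this set we can therefore write $g-g_0=\xi_s(g_s)$, where the vector fields $\xi_s$ vanish at the origin and depend holomorphically on $s$. By averaging we may take them $H$-invariant. Integrating $-\xi_s$ along a path from $0$ to $1$ identifies $g$ with $g_0$ equivariantly.

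This identification extends to saturated neighborhoods of the origin. The quadratic form in \eqref{equ slice} contributes only a shift, because $H$ is connected. So in the analytic topology, $\mathcal B_n$ is locally isomorphic to the BPS sheaf of $\C^3$. By \cite[Thm.~5.1]{Dav}, the latter is $\Q[3]$ on the small diagonal of $\operatorname{Sym}^n\C^3$. Hence $\mathcal B_n$ is a rank one local system on the small diagonal $Y\subset\operatorname{Sym}^nY$, shifted by $3$.

The cone $X$ is contractible and has canonical singularities, so $Y$ is simply connected by \cite{Tak}. Thus $H^*(\mathcal B_n)=H^*(Y)[3]$. Moreover $H^*(Y)$ is even. Indeed, periodic cyclic homology is a derived invariant, it computes the $2$-periodic de Rham cohomology of $Y$, and it is the same for the positively graded algebra $A$ as for its degree zero part $\C^{Q_0}$. So the right side of \eqref{equ DM} is even.

It remains to check that $\dim\fX_n=n^2\dim\fX_1$ is even. The variety $Y$ is the critical scheme of $\sw$ on a smooth variety of dimension $\dim\fX_1+1$. At a $\C^*_\mu$-fixed point of $Y$, the Hessian is nondegenerate on the normal space, and it pairs weight $k$ with weight $1-k$. So the normal space has even dimension. That dimension is $\dim\fX_1-2$.
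\end{proof}

\subsection{Proof of the main theorem}\label{sect proof}

\begin{Theorem}\label{thm main}
Let $(Q,\sW)$ be crepant, and let $\sT$ be a flavor torus with $X^\sT=\{0\}$. Assume that $\sT$ is maximal, or that $X$ is not toric, or that $\delta=(1,\ldots,1)$. Then for every dimension vector, $H^\sT(\fX,\sw)$ is even and free over $H^*_\sT(\pt)$, and
$$\mathsf{sp}\colon H^\sT(\fX,\sw)\to H^\sT(\fX)$$
is injective.
\end{Theorem}
\begin{proof}
Choose $\lambda$ and $\mu$ by Corollary \ref{cor pair}. We first show by induction on $\bv$ that $\cH_\sG(R)$ is even. Take $\theta$ with rational kernel $\Q\bv$, and apply Lemma \ref{lem HN}. The semistable stratum contributes an even space, by Propositions \ref{prop lines} and \ref{prop points}. Each other stratum contributes a tensor product of quotients of the spaces $\cH_\sG(R)$ for smaller dimension vectors. This completes the induction.

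The Borel spectral sequence for $\sT$ now degenerates by parity. So $\cH_{\sG\times\sT}(R)$ is even and free over $H^*_\sT(\pt)$, and its formation commutes with restriction to subtori. In particular, $\cH_{\sG\times\C^*_\lambda}(R)$ has no $t$-torsion. By Corollary \ref{cor loc}, the map $\rho$ is injective for $\sG\times\C^*_\lambda$.

Consider a map of graded free modules over a polynomial ring, both bounded below. If it is injective modulo a linear form, then its kernel is divisible by that form, and so is zero. Applying this repeatedly shows that $\rho$ is injective for $\sG\times\sT$. Thus $H^\sT(\fX,\sw)$ is isomorphic to an ideal of the domain $H^*_{\sG\times\sT}(\pt)$.

The map $\mathsf{sp}$ is linear over this domain, and its target is free of rank one. It is therefore injective as soon as it is nonzero. By compatibility with proper pushforward (\cite[\S7]{COZZ1}, \cite[Prop.~1.1]{Cao}), it sends the class of $\{0\}\subset R$ to the equivariant Euler class of $R$. This class is nonzero by \eqref{equ loops}.
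\end{proof}

\section{Applications}

\subsection{Quotient singularities and generalized conifolds}

\begin{Corollary}\label{cor mckay}
Let $G<SL(3,\C)$ be finite, and let $\sT<SL(3,\C)$ be a torus commuting with $G$ such that $(\C^3)^\sT=0$. Then the conclusions of Theorem \ref{thm main} hold for the McKay quiver of $G$ with its cubic potential.
\end{Corollary}
\begin{proof}
The Jacobi algebra is Morita equivalent to $\C[x,y,z]\#G$ \cite[Thm.~4.4.6]{Gin}, which is a noncommutative crepant resolution of $X=\C^3/G$ \cite[Ex.~1.1]{VdB}. A connected group which preserves a finite set fixes it pointwise, so $X^\sT=\{0\}$. If $G$ is abelian, then $\delta=(1,\ldots,1)$. Otherwise the smooth locus of $X$ has nonabelian fundamental group $G$, so $X$ is not toric.
\end{proof}

If $\C^3=\C^2\oplus\C$ as a representation of $G$, one can take $\sT=\{(t^{-1},t^{-1},t^2)\}$. For dihedral groups this is the torus of \cite[Thm.~4.6]{Cao}, and the two-dimensional torus of \cite[Thm.~4.7]{Cao} is covered as well. If $G$ acts irreducibly, then Schur's lemma excludes any such torus.

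For the generalized conifold $xy=z^mw^n$, the functions $x,y,z,w$ have weights
$$(m+n)\epsilon,\qquad (m-n)h-(m+n)\epsilon,\qquad h,\qquad -h$$
under the torus $\C^*_h\times\C^*_\epsilon$ of \cite[\S3.2]{Cao}; see the proof of \cite[Prop.~5.5]{Cao}. The quiver with potential is crepant, with $\delta=(1,\ldots,1)$. Theorem \ref{thm main} gives the following.

\begin{Corollary}\label{cor conifold}
For a generalized conifold, $\mathsf{sp}$ is injective for every subtorus on which none of $h$, $\epsilon$ and $(m-n)h-(m+n)\epsilon$ vanishes.
\end{Corollary}

\subsection{Framed representations and shifted Yangian modules}

Let $\cM(\bv,\underline{\bd})$ be a framed quiver variety for a generic stability condition. Let $\sA^{\mathrm{fr}}$ be its framing torus, and let $\sw$ be the function pulled back from $\fX$.

\begin{Corollary}\label{cor irr}
Under the hypotheses of Theorem \ref{thm main}, the map
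$$\mathsf{sp}\colon H^{\sT\times\sA^{\mathrm{fr}}}(\cM(\bv,\underline{\bd}),\sw)\to H^{\sT\times\sA^{\mathrm{fr}}}(\cM(\bv,\underline{\bd}))$$
is injective. Suppose in addition that $Q$ is symmetric, that $\bd_{\mathrm{out}}=0$, and that the stability condition is the cyclic one. Then
$$\bigoplus_\bv H^{\sT\times\sA^{\mathrm{fr}}}(\cM(\bv,\underline{\bd}),\sw)$$
becomes an irreducible module for the shifted Yangian $\mathsf Y_{-\bd_{\mathrm{in}}}(Q,\sW)$ of \cite{COZZ2} after extending scalars to $\Frac H^*_{\sT\times\sA^{\mathrm{fr}}}(\pt)$.
\end{Corollary}
\begin{proof}
We follow the deductions in \cite[Thms.~3.8, 5.2]{Cao}. The framed stack is a vector bundle over $\fX$, so its specialization map is injective by Theorem \ref{thm main}. The interpolation map from the stable locus to the stack is injective and commutes with $\mathsf{sp}$ \cite[Prop.~2.1]{Cao}. This proves the first claim.

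By the criterion of \cite{COZZ2}, as stated in \cite[Prop.~5.1]{Cao}, irreducibility follows from the first claim and two further conditions. The first is that all loops have nonzero $\sT$-weight, which is \eqref{equ loops}. The second is that $(\Crit_R(\sw)/\!\!/\sG)^\sT$ is finite for all $\bv$. This holds by \cite[Lem.~5.3, Rmk.~5.4]{Cao}, because $A$ is finite over $Z$ and $X^\sT=\{0\}$.
\end{proof}

\end{document}
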